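\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bt}{\beta}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}

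\begin{document}

\title{Linearly stable multi-hump solitons for\\ coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been conjectured that all multi-hump vector solitons of two cubic coupled
Schr\"odinger equations on the line are linearly unstable, unless the system is
integrable. This conjecture is disproved. For every coupling constant $0<\bt<3/8$
there is a family of linearly stable two-hump solitons. For all $\bt$ in a suitable
interval there are linearly stable solitons with any number of humps, and hence with
arbitrarily large Morse index. Under the nonlinear flow, perturbations of size $\eps$
remain of that size up to times of order $1/\eps$, and the two-hump solitons are
orbitally stable in their symmetry class. The value $3/8$ is sharp for the two-hump family.
\end{abstract}

\section{Introduction}

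This paper concerns the cubic system
\begin{equation}\label{schr}
\begin{cases}
i\pa_t\phi_1+\pa_x^2\phi_1+(|\phi_1|^2+\bt|\phi_2|^2)\phi_1=0,\\
i\pa_t\phi_2+\pa_x^2\phi_2+(|\phi_2|^2+\bt|\phi_1|^2)\phi_2=0,
\end{cases}
\end{equation}
where $\Phi=(\phi_1,\phi_2):\R\times\R\to\C^2$ and $\bt>0$. It is the standard model for
two incoherently coupled light waves in a Kerr medium. Up to a scaling, its solitons
have the form $(e^{it}u(x),e^{i\om t}v(x))$, where $\om>0$ and
\begin{equation}\label{ell}
\begin{cases}
-u''+u=(u^2+\bt v^2)u,\\
-v''+\om v=(v^2+\bt u^2)v.
\end{cases}
\end{equation}
Solutions whose components have no zeros are single-humped. When a component changes
sign one finds multi-hump solitons, in which several pulses are bound together.
Objects of this kind have been observed in photorefractive media \cite{msc}.

Single-hump solitons can be studied by minimizing the energy under constraints on the
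masses. In this way Maia, Montefusco and Pellacci \cite{mmp} obtained several orbitally
stable families, and the case of two arbitrary masses was treated later, see \cite{gj}.
Some of the stable solutions in \cite{mmp} have Morse index larger than one. This led
the authors to ask which properties of the action force a standing wave to be unstable,
and how the criteria of Grillakis, Shatah and Strauss extend to the system.

For \eqref{schr} the expected answer, recalled in \cite{mmp}, goes back to Yang \cite{y97}.
On the basis of numerical computations he conjectured that, in the non-integrable case
$\bt\ne1$, \emph{all multi-hump vector solitons are linearly unstable}. Later work has
supported this. Pelinovsky and Yang \cite{py} found instability along the families that
bifurcate from a scalar soliton. For widely separated pulses carrying a small second
component, a formal computation in \cite{y05} predicts instability through the relative
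phases; see also \cite{ysj}. The stable multi-hump solitons in the literature belong
to other situations, such as saturable media, where the evidence is numerical
\cite{oksf,py}, and the integrable case $\bt=1$, see \cite{ls}.

We will show that the conjecture is false. For every $0<\bt<3/8$, problem \eqref{schr} has
linearly stable two-hump solitons, and for $\bt$ slightly below $3/8$ it has linearly stable
solitons with $N$ humps for every $N$ (Theorem \ref{main}). Their Morse index is $2N$, so
no condition of the form ``large Morse index'' implies linear instability. We also prove
nonlinear stability estimates (Theorem \ref{nonlin}), and we show that the two-hump
solitons are unstable when $3/8<\bt<1$ (Theorem \ref{sharp}).

Let us explain where the threshold comes from. The first component is a train of scalar
solitons with alternating signs, at distance about $R$ from each other. Neighbours repel
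with a force of order $e^{-R}$. Each of them is a potential well for the second component,
with a bound state decaying like $e^{-s|x|}$, where $s(s+1)=2\bt$. A small positive second
component of mass $m$ tunnels between the wells at a rate $e^{-sR}$, and pulls them together
with a force of order $me^{-sR}$. Equilibrium thus requires $m\sim e^{-(1-s)R}$.
If $s>1/2$, the self-focusing of the second component, of order $m$, exceeds the tunnelling
rate and causes instability. If $s<1/2$, that is $\bt<3/8$, tunnelling prevails, and the
second component acts as a linear bond.

The solitons so obtained are saddle points of the energy even at fixed masses, so their
stability does not follow from a minimization. We prove instead that all the negative
directions of the energy at fixed masses are taken up by slow oscillations of the relative phases.
Bound states of this ``wave and daughter wave'' type appear, at a formal level, in
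\cite{y97,y05}. The tools are a Lyapunov--Schmidt reduction in the style of \cite{oh}, the
count of eigenvalues by Krein signature \cite{gss,kks}, and its reading through a self-adjoint
pencil \cite{km}. In the absence of the second component, our reduced system is the
linearization of the complex Toda chain of \cite{gkue}.

Section \ref{setting} contains the statements. In Section \ref{reduction} we study a finite
dimensional problem and construct the solitons. The theorems are proved in Section \ref{proofs},
and Section \ref{concl} collects some open questions.

\section{Setting of the problem and main results}\label{setting}

We work in $H^1=H^1(\R,\C^2)$, regarded as a real Hilbert space, and $\ip{\cdot}{\cdot}$ denotes the
real $L^2$ product. The Cauchy problem for \eqref{schr} is globally well posed in $H^1$. It preserves
$\|\phi_1\|_2$, $\|\phi_2\|_2$ and the action
\[
\I(\Phi)=\frac12\int\big(|\phi_1'|^2+|\phi_2'|^2+|\phi_1|^2+\om|\phi_2|^2\big)
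-\frac14\int\big(|\phi_1|^4+2\bt|\phi_1\phi_2|^2+|\phi_2|^4\big),
\]
see \cite{caz,mmp}. Let $(u,v)\in H^1$ be a real solution of \eqref{ell} with $u,v\not\equiv0$, and write a
perturbation as $Z=U+iV$, with $U,V$ real. The linearized equation is $\pa_tZ=\A Z$, that is
\[
\pa_tU=L_-V,\qquad \pa_tV=-L_+U,
\]
where
\[
L_-=\diag\big(-\pa_x^2+1-u^2-\bt v^2,\ -\pa_x^2+\om-v^2-\bt u^2\big),\qquad
L_+=L_--2\begin{pmatrix}u^2&\bt uv\\ \bt uv&v^2\end{pmatrix}.
\]
This flow preserves the second variation of the action,
\[
\E(Z)=\ip{L_+U}{U}+\ip{L_-V}{V}.
\]
The index of a quadratic form is the maximal dimension of a subspace on which it is negative
definite, and the Morse index of $(u,v)$ is the index of $\E$. The symmetries of \eqref{schr} give
a three dimensional subspace of the kernel of $\E$,
\[
\K=\spann\{(u',v'),\ (iu,0),\ (0,iv)\}.
\]

\begin{definition}
The soliton is \emph{linearly unstable} if $\A$ has an eigenvalue with positive real part. It is
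\emph{linearly stable} if the spectrum of $\A$ in $L^2$ lies on the imaginary axis and
\[
\sup_{t\in\R}\dist_{H^1}(e^{t\A}Z,\K)\le C\|Z\|_{H^1}\qquad\text{for all }Z\in H^1.
\]
\end{definition}

Throughout the paper $w(x)=\sqrt2\sech x$, so that $-w''+w=w^3$. We define $s>0$ by
\[
s(s+1)=2\bt,
\]
and we let $\psi$ be the positive multiple of $\sech^sx$ with $\|\psi\|_2=1$. Then
$-\psi''+s^2\psi=\bt w^2\psi$. The values $\bt=2/9,\ 3/8,\ 1$ correspond to $s=1/3,\ 1/2,\ 1$.

\begin{theorem}\label{main}
There are constants $\bt_*\in(0,3/8)$ and $\bt_N\in(0,3/8)$, $N\geq2$, with the following property.
Assume one of the conditions
\begin{itemize}
\item[(a)] $N=2$ and $0<\bt<3/8$;
\item[(b)] $N=3$, $0<\bt<3/8$ and $\bt\ne2/9$;
\item[(c)] $N\ge2$ and $0<\bt<\bt_N$;
\item[(d)] $N\ge2$ and $\bt_*<\bt<3/8$.
\end{itemize}
Then for every large $R$ there are $\om>0$, points $\xi_1,\dots,\xi_N$ and a real solution $(u,v)$ of \eqref{ell}
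such that, as $R\to\infty$,
\[
\xi_{j+1}-\xi_j=R+O(1),\qquad \om\to s^2,\qquad
\Big\|u-\sum_{j=1}^N(-1)^jw(\cdot-\xi_j)\Big\|_{H^1}+\|v\|_{H^1}\to0 .
\]
The function $u$ has exactly $N-1$ zeros, $v$ is positive, and the Morse index is $2N$.
The soliton $(u,v)$ is linearly stable. If $N=2$, then $u$ is odd and $v$ is even.
\end{theorem}

Since $\bt_*$ does not depend on $N$, for $\bt_*<\bt<3/8$ one and the same system has linearly stable
solitons with every number of humps. The next result concerns the nonlinear flow.

\begin{theorem}\label{nonlin}
For each soliton of Theorem \ref{main} there are $C,\eps_0>0$ such that, if $\Phi$ solves \eqref{schr} and
$\|\Phi(0)-(u,v)\|_{H^1}\le\eps\le\eps_0$, then
\[
\inf_{\gamma_1,\gamma_2,\xi\in\R}\big\|\Phi(t)-\big(e^{i\gamma_1}u(\cdot-\xi),e^{i\gamma_2}v(\cdot-\xi)\big)\big\|_{H^1}\le C\eps
\qquad\text{for } |t|\le\frac1{C\eps}.
\]
If $N=2$, $\phi_1(0)$ is odd and $\phi_2(0)$ is even, the estimate holds for all $t\in\R$.
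\end{theorem}

Finally, the bound $3/8$ cannot be improved for two-hump solitons of this type.

\begin{theorem}\label{sharp}
Let $3/8<\bt<1$. For $\eps>0$ consider the solutions of \eqref{ell}, with any $\om>0$, such that
$u$ is odd and positive on $(0,\infty)$, $v$ is even and positive, and
\[
\|u-w(\cdot-R/2)+w(\cdot+R/2)\|_{H^1}+\|v\|_{H^1}\le\eps\quad\text{for some }R\ge1/\eps.
\]
Such solutions exist for every $\eps>0$. If $\eps$ is small enough, all of them are linearly unstable.
\end{theorem}

\section{Reduced Problems}\label{reduction}

\subsection{The finite dimensional problem}

In this subsection $0<s<1/2$. Let $h=(h_1,\dots,h_{N-1})$ have positive entries, and set $h_0=h_N=0$.
For $a\in\R^N$ and $1\le j\le N-1$ we write
\[
y_j=a_j-a_{j+1},\qquad \tilde y_j=y_j-\frac{\sum_i h_iy_i}{\sum_i h_i},\qquad
G_j=h_j\tilde y_j+2\sum_{i<j}h_i\tilde y_i .
\]
We introduce two quadratic forms on $\R^N$, which we identify with symmetric matrices:
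\begin{equation}\label{forms}
K(a)=\sum_jh_jy_j^2,\qquad \widetilde K(a)=(1-s)K(a)-s\sum_j\frac{G_j^2}{h_j}.
\end{equation}
They will describe the oscillations of the phases and of the positions of the humps, respectively.
Both vanish on constant vectors. As $K$ is a Jacobi matrix, its positive eigenvalues
$\la_1>\dots>\la_{N-1}$ are simple.

\begin{definition}
We call $h$ \emph{balanced} if, for some $k>0$,
\begin{equation}\label{bal}
(h_{j-1}+h_j)(h_j+h_{j+1})=k^2h_j^{2-2s},\qquad j=1,\dots,N-1.
\end{equation}
A balanced $h$ is \emph{admissible} if $\widetilde K(a)>0$ for every nonconstant $a$, and none of the $\la_l$ is an
eigenvalue of $\widetilde K$.
\end{definition}

Given a balanced $h$, define for $z=(q,\theta,c)\in\R^N\times\R^N\times\C^N$
\begin{equation}\label{defH}
H(z)=\sum_{j=1}^{N-1}e^{q_j-q_{j+1}}\cos(\theta_j-\theta_{j+1})+\frac k2|c|^2
-\sum_{j=1}^{N-1}e^{s(q_j-q_{j+1})}\operatorname{Re}(c_j\bar c_{j+1}).
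\end{equation}
Let $z_*$ be the point given by
\[
e^{q_j-q_{j+1}}=h_j,\qquad \sum_j q_j=0,\qquad \theta=0,\qquad c_j=\Big(\frac{h_{j-1}+h_j}{sk}\Big)^{1/2}.
\]
A tangent vector at $z_*$ will be written $\zeta=(a,f,b,g)\in\R^{4N}$, where $a$, $b$ and $c_j(f_j+ig_j)$ are the
variations of $q$, $\theta$ and $c_j$.

\begin{lemma}\label{hess}
The point $z_*$ is critical for $H$, and the Hessian there is $H_+(a,f)+H_-(b,g)$, where
\begin{align*}
H_+(a,f)&=\sum_jh_j\Big[(1-s)y_j^2-2y_j(f_j+f_{j+1})+\frac1s(f_j-f_{j+1})^2\Big],\\
H_-(b,g)&=-K(b)+\frac1s\sum_jh_j(g_j-g_{j+1})^2 .
\end{align*}
Moreover,
\begin{equation}\label{minf}
\min\Big\{H_+(a,f):\ \sum_jc_j^2f_j=0\Big\}=\widetilde K(a).
\end{equation}
If $h$ is admissible, $H_+$ has index one and its kernel is $\{a\text{ constant},\ f=0\}$.
\end{lemma}

\begin{proof}
By \eqref{bal} we have $s h_j^sc_jc_{j+1}=h_j$, while $skc_j^2=h_{j-1}+h_j$. These identities give $H'(z_*)=0$ and,
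after two differentiations, the formulas for $H_\pm$.

The constraint in \eqref{minf} reads $\sum h_j(f_j+f_{j+1})=0$. Under it we may replace $y_j$ by $\tilde y_j$ in the
middle term of $H_+$. Since $\sum h_j\tilde y_j=0$, a summation by parts gives
\[
\sum_j h_j\tilde y_j(f_j+f_{j+1})=\sum_jG_j(f_j-f_{j+1}).
\]
The differences $f_j-f_{j+1}$ are free variables, and minimizing in each of them yields \eqref{minf}.

Finally, consider a vector with all $y_j=1$ and all $f_j=(1-s)/2$. Its $H_+$-product with any $(a,f)$ is
$-\sum h_j(f_j+f_{j+1})$. Hence it is $H_+$-orthogonal to the constraint hyperplane, and $H_+$ is negative on it.
Together with \eqref{minf}, this proves the last claim.
\end{proof}

\begin{proposition}\label{adm}
An admissible $h$ exists in each of the cases {\rm(a)--(d)} of Theorem \ref{main}, for suitable $\bt_N$ and $\bt_*$.
\end{proposition}

\begin{proof}
(a) Take $h_1=1$. Then $\widetilde K=(1-s)K$.

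(b) Take $h=(1,1)$. Then $\widetilde K=(1-s)(y_1^2+y_2^2)-\frac s2(y_1-y_2)^2$. The vectors $(1,0,-1)$ and $(1,-2,1)$
are eigenvectors of $K$ with eigenvalues $1$ and $3$, and of $\widetilde K$ with eigenvalues $1-s$ and $3(1-2s)$.
So $h$ is admissible unless $s=1/3$.

(c) Let $p(h,s)$ be the positive unit eigenvector, with eigenvalue $k$, of the $N\times N$ Jacobi matrix with zero
diagonal and off-diagonal entries $h_j^s$. At $s=0$ it does not depend on $h$. The implicit function theorem
then solves $h_j^{1-s}=p_jp_{j+1}$ for small $s$. For this solution $kp_j^2=h_{j-1}+h_j$, so \eqref{bal} holds.
As $s\to0$, both $K$ and $\widetilde K$ tend to the same Jacobi matrix, and $\widetilde K\le(1-s)K$.
Thus, with $\la_N=0$, the $l$-th largest eigenvalue of $\widetilde K$ lies in $(\la_{l+1},\la_l)$ for $l\le N-1$.

(d) By (a) and (b) we may assume $N\ge4$. Put $\sigma=1-2s$ and $\mu=(3/4)^{1/\sigma}$. We let $\sigma\to0$; all the
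estimates below are uniform in $N$.

In terms of $r_j=h_{j+1}/h_j$, with $r_{N-1}=0$, condition \eqref{bal} is equivalent to
\[
r_1=(1+r_2)^{1/\sigma},\qquad
r_j=\Big[(1+r_{j+1})\frac{r_{j-1}}{1+r_{j-1}}\Big]^{1/\sigma}\quad(2\le j\le N-2).
\]
For small $\sigma$ we have $(1+\mu)^{1/\sigma}\le2$ and $\frac23(1+\mu)\le\frac34$. So the right hand sides map
$[1,2]\times[0,\mu]^{N-3}$ into itself, and Brouwer's theorem gives a solution. Its entries are positive by induction.
Normalizing $h_2=1$, we get
\[
h_1=1+O(\mu/\sigma),\qquad h_{j+1}\le\mu h_j\quad(j\ge2).
\]
Now $G_1=h_1\tilde y_1$, while $G_j=-h_j\tilde y_j-2\sum_{i>j}h_i\tilde y_i$ and $h_i/h_j\le\mu^{i-j}$ for $i>j\ge2$.
By Young's inequality for convolutions,
\[
\sum_j\frac{G_j^2}{h_j}=\big(1+O(\sqrt\mu)\big)\sum_jh_j\tilde y_j^2,
\]
and
\[
\sum_jh_j\tilde y_j^2=K(a)-\frac{(\sum h_jy_j)^2}{\sum h_j}=K(a)-\frac12(y_1+y_2)^2+O(\sqrt\mu)K(a).
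\]
Therefore
\begin{equation}\label{Kt}
\widetilde K(a)=\big(\sigma+O(\sqrt\mu)\big)K(a)+\frac s2(a_1-a_3)^2 .
\end{equation}
Since $\sqrt\mu=o(\sigma)$, we have $\widetilde K\ge\sigma K/2$, which is the required positivity.

Let $\tilde\la_1\ge\dots\ge\tilde\la_{N-1}$ be the positive eigenvalues of $\widetilde K$. Up to $o(1)|a|^2$, the forms $K$ and
$\widetilde K$ equal $y_1^2+y_2^2$ and $\frac14(a_1-a_3)^2$. Hence
\[
\la_1\to3,\qquad\la_2\to1,\qquad\tilde\la_1\to\tfrac12,\qquad\tilde\la_2\to0.
\]
Let $j\ge3$. On the subspace $y_1=\dots=y_{j-1}=0$, of codimension $j-1$, we have $K(a)\le4h_j|a|^2$ and
$\widetilde K\le2\sigma K$. So $\la_j\le4h_j$ and $\tilde\la_j\le8\sigma h_j$. Next, consider the $j$-dimensional space of vectors
with zero sum supported in $\{1,\dots,j+1\}$. There the Cauchy--Schwarz inequality gives
\[
|a|^2\le\sum_{l=2}^{j+1}(a_l-a_1)^2\le K(a)\sum_{i=1}^j\frac{j+1-i}{h_i}\le\frac{2}{h_j}K(a).
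\]
So $\la_j\ge h_j/2$, and this also holds for $j=2$. We conclude that, for $2\le j\le N-1$,
\[
\la_{j+1}\le4\mu h_j<\frac{\sigma h_j}4\le\tilde\la_j<\la_j .
\]
Since also $\la_3<\tilde\la_1<\la_2$, the vector $h$ is admissible.
\end{proof}

\subsection{Multi-hump bound states}

For $R$ large and $q$ in a bounded set we put
\[
\dt=e^{-R},\qquad \xi_j=\Big(j-\frac{N+1}2\Big)R+q_j,\qquad w_j=(-1)^jw(\cdot-\xi_j),\qquad\psi_j=\psi(\cdot-\xi_j).
\]
From now on $N$ and $\bt$ are fixed, and $o(1)$ refers to $R\to\infty$. Let
\begin{align*}
L_+^0&=\diag\Big(-\pa_x^2+1-3\sum w_j^2,\ -\pa_x^2+s^2-\bt\sum w_j^2\Big),\\
L_-^0&=\diag\Big(-\pa_x^2+1-\sum w_j^2,\ -\pa_x^2+s^2-\bt\sum w_j^2\Big),
\end{align*}
and consider the spaces of real $H^1$ functions
\[
Y_+=\{U:\ U_1\perp w_j',\ U_2\perp\psi_j\ \ \forall j\},\qquad
Y_-=\{V:\ V_1\perp w_j,\ V_2\perp\psi_j\ \ \forall j\}.
\]
The next lemma holds for every $\bt>0$.

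\begin{lemma}\label{lin}
For large $R$, the form of $L_-^0$ is coercive on $Y_-$, and the form of $L_+^0$ is nondegenerate on $Y_+$ with index $N$,
both uniformly in $R$ with respect to the $H^1$ norm. If $T_\pm$ denote the inverses of these forms, and
$A=(\sum a_jw_j',0)$, $B=(\sum b_jw_j,0)$, then
\begin{equation}\label{masses}
\ip{T_-A}{A}=(1+o(1))|a|^2,\qquad \ip{T_+B}{B}=-(1+o(1))|b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operators $\ell_-=-\pa_x^2+1-w^2$ and $-\pa_x^2+s^2-\bt w^2$ are nonnegative, with kernels spanned by $w$ and $\psi$.
The operator $\ell_+=-\pa_x^2+1-3w^2$ has kernel spanned by $w'$, and its only negative eigenvalue is $-3$, with
eigenfunction $w^2$.

Choose $\chi_j$ with $\sum\chi_j^2=1$, $\chi_j=1$ on $|x-\xi_j|\le R/3$ and $|\chi_j'|\le C/R$. Up to an error $o(1)\|U\|_{H^1}^2$,
the form of $L^0_\pm$ at $U$ is the sum of the one-soliton forms at $\chi_jU$. The orthogonality conditions pass to $\chi_jU$
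up to $o(1)\|U\|_{H^1}$. This gives coercivity on $Y_-$, and on $\{U\in Y_+:U_1\perp w_j^2\ \forall j\}$.
The vectors $(w_j^2,0)$ belong to $Y_+$ up to $o(1)$, and $L_+^0(w_j^2,0)=-3(w_j^2,0)+o(1)$. The first assertion follows.

For \eqref{masses} we use
\[
\ell_-\big(-\tfrac12xw\big)=w',\qquad \ell_+\big(-\tfrac12(w+xw')\big)=w .
\]
By parity, the translates of these solutions satisfy the orthogonality conditions up to $o(1)$. So they give $T_-A$ and
$T_+B$ up to $o(1)$. Since $\int w^2=4$, we have $\ip{-\frac12xw}{w'}=1$ and $\ip{-\frac12(w+xw')}{w}=-1$.
\end{proof}

Assume now that $s<1/2$, and fix an admissible $h$ with its constant $k$. Define
\[
\tau=\bt\Big(\lim_{x\to\infty}e^{sx}\psi(x)\Big)\int w^2\psi\, e^{sx}\,dx>0,\qquad
m=\frac{16}\tau\,\dt^{1-s},\qquad \om=s^2+k\tau\dt^s,
\]
and, for $z=(q,\theta,c)$ near $z_*$,
\[
\Psi_z=\Big(\sum_je^{i\theta_j}w_j,\ \sqrt m\sum_jc_j\psi_j\Big).
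\]
We denote by $E_\alpha(z)$ the $4N$ functions $(e^{i\theta_j}w_j',0)$, $(ie^{i\theta_j}w_j,0)$, $(0,\psi_j)$, $(0,i\psi_j)$.
The errors will be measured by $\eps_\dt=m+\sqrt m\,\dt^s$. The condition $s<1/2$ enters through the first of the relations
\begin{equation}\label{small}
\eps_\dt=o(\sqrt\dt),\qquad \eps_\dt=o(\sqrt m),\qquad \dt=o(m).
\end{equation}

\begin{proposition}\label{LS}
For large $R$ and $z$ in a fixed neighbourhood of $z_*$, there is a unique $\eta(z)$ in a fixed small ball of $H^1$
such that $\U(z)=\Psi_z+\eta(z)$ satisfies
\begin{equation}\label{LSeq}
\I'(\U(z))\in\spann\{E_\alpha(z)\},\qquad \ip{\eta(z)}{E_\alpha(z)}=0\quad\forall\alpha .
\end{equation}
The map $\eta$ is smooth, $\|\eta\|_{H^1}+\|D\eta\|_{H^1}\le C\eps_\dt$, and $F(z)=\I(\U(z))$ satisfies
\begin{equation}\label{C2}
\frac{F-N\I(w,0)}{16\dt}\longrightarrow H\qquad\text{in }C^2 .
\end{equation}
Moreover, there is $z_R\to z_*$, with $\theta=0$ and $c$ real, such that $(u,v)=\U(z_R)$ is a real solution of \eqref{ell}.
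If $N=2$, then $u$ is odd and $v$ is even.
\end{proposition}

\begin{proof}
We obtain the estimates on derivatives from analyticity. Identify $\C^2$ with $\R^4$. Then $\I$ is a polynomial,
and it extends holomorphically to $H^1(\R,\C^4)$; the product $\ip\cdot\cdot$ is extended bilinearly. The functions $w$ and
$\psi$ are holomorphic for $|\operatorname{Im}x|\le1$, where they are bounded by $Ce^{-|\operatorname{Re}x|}$ and
$Ce^{-s|\operatorname{Re}x|}$. Hence $\Psi_z$ and $E_\alpha(z)$ extend to a complex ball around $z_*$ in $\C^{4N}$.

\emph{Step 1: the correction.} Consider the bordered operator
\[
(\eta,\kappa)\longmapsto\Big(\I''(\Psi_z)\eta-\sum\kappa_\alpha E_\alpha,\ \big(\ip\eta{E_\alpha}\big)_\alpha\Big).
\]
At $z=z_*$ we have $\I''(\Psi_z)=L_+^0\oplus L_-^0+o(1)$. By Lemma \ref{lin}, the operator is then invertible from
$H^1\times\C^{4N}$ to $H^{-1}\times\C^{4N}$, uniformly in $R$. It is Lipschitz in $z$, again uniformly in $R$. So it remains
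uniformly invertible on a fixed complex ball.

On this ball, for $j\ne l$,
\[
\|w_jw_l\|_\infty+\|w_j^2w_l\|_2\le C\dt,\qquad \|w_l^2\psi_j\|_2\le C\dt^s .
\]
The equations of $w$ and $\psi$ show that the two components of $\I'(\Psi_z)$ are $O(\dt+m)$ and
$O(\sqrt m\,\dt^s+m^{3/2})$ in $L^2$. The contraction principle gives a solution $\eta(z)$ of \eqref{LSeq}. It is holomorphic,
real for real $z$, and of norm $O(\eps_\dt)$. Cauchy's estimates bound $D\eta$ on a smaller ball.

\emph{Step 2: the reduced action.} By Taylor's formula and \eqref{small},
\[
F(z)=\I(\Psi_z)+O(\eps_\dt^2)=\I(\Psi_z)+o(\dt).
\]
The equation of $w$ shows that the part of $\I(\Psi_z)$ involving only the first component is
\[
N\I(w,0)-\sum_{j<l}\cos(\theta_j-\theta_l)\int w_j^3w_l+O(R\dt^2).
\]
The terms with $l>j+1$ are $O(\dt^2)$. Since $w\sim2\sqrt2e^{-|x|}$ and $\int w^3e^x=4\sqrt2$,
\[
\int w_j^3w_{j+1}=-(16+o(1))\,\dt\, e^{q_j-q_{j+1}} .
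\]
By the equation of $\psi$, the remaining part of $\I(\Psi_z)$ is
\[
\frac m2\Big[(\om-s^2)\big(|c|^2+o(1)\big)-\bt\sum_{j,n}\sum_{l\ne j}\operatorname{Re}(c_j\bar c_n)\int w_l^2\psi_j\psi_n\Big]+O(m\dt+m^2).
\]
The last integral is $O(\dt^{2s})$ unless $n=l=j\pm1$. For these terms, dominated convergence gives
\[
\bt\int w_j^2\psi_j\psi_{j+1}=\bt\int w_{j+1}^2\psi_j\psi_{j+1}=(\tau+o(1))\,\dt^se^{s(q_j-q_{j+1})}.
\]
As $m\tau\dt^s=16\dt$ and $m^2=o(\dt)$, the left hand side of \eqref{C2} converges to $H$ at real points. The same
bounds show that it is uniformly bounded on the complex ball. By Montel's theorem and the identity principle, it converges with all its
derivatives on a smaller ball.

\emph{Step 3: the solution.} By uniqueness, $\U$ is equivariant under translations, the two phase rotations and
complex conjugation. Thus $F$ is invariant under them. By Lemma \ref{hess}, $z_*$ is a nondegenerate critical point of
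$H$ on the slice $\{\sum q_j=0,\ \theta=0,\ c\in\R^N\}$. So $F$ has a locally unique critical point $z_R\to z_*$ on this
slice. By invariance it is critical in all the variables, and $\U(z_R)$ is real.

Consider the matrix of the products of the $E_\alpha$ with the partial derivatives of $\U$, and divide the columns
corresponding to $c$ by $\sqrt m$. By \eqref{small}, at $z_R$ it converges to an invertible diagonal matrix. Hence
$F'(z_R)=0$ and \eqref{LSeq} give $\I'(\U(z_R))=0$.

If $N=2$, the reflection $(\phi_1,\phi_2)(x)\mapsto(-\phi_1(-x),\phi_2(-x))$ also acts on the parameters and fixes $z_*$.
By uniqueness it fixes $z_R$ and $(u,v)$.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Linear stability}

Let $(u,v)$ be given by Propositions \ref{adm} and \ref{LS}. The functions $w_j,\psi_j$ and the spaces $Y_\pm$ now refer to
$z_R$. By Step 3 above, every $Z=U+iV\in H^1$ can be written in a unique way as
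\begin{equation}\label{coord}
Z=\frac1{4\sqrt\dt}D\U(z_R)\zeta+\hat U+i\hat V,\qquad \zeta=(a,f,b,g),\quad \hat U\in Y_+,\quad\hat V\in Y_- .
\end{equation}
Because of the conjugation symmetry, $U$ depends only on $(a,f,\hat U)$, and $V$ only on $(b,g,\hat V)$.
In the next lemma and in its applications, $o(1)$ stands for a linear or quadratic form whose norm, with respect to
$|\zeta|+\|\hat U\|_{H^1}+\|\hat V\|_{H^1}$, tends to zero.

\begin{lemma}\label{limit}
In the coordinates \eqref{coord},
\begin{align}
\E(Z)&=H_+(a,f)+H_-(b,g)+\ip{L_+^0\hat U}{\hat U}+\ip{L_-^0\hat V}{\hat V}+o(1),\label{l1}\\
4\sqrt\dt\,\ip UV&=-\Big\langle\sum a_jw_j',\hat V_1\Big\rangle+\Big\langle\sum b_jw_j,\hat U_1\Big\rangle+o(1),\label{l2}\\
\ip{U_1}u&=\Big\langle\sum w_j,\hat U_1\Big\rangle+o(1),\label{l3}\\
\frac{4\sqrt\dt}m\int Z_2\,v&=\sum c_j^2(f_j+ig_j)+o(1).\label{l4}
\end{align}
\end{lemma}

\begin{proof}
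Differentiate \eqref{LSeq} at $z_R$, where $\I'(\U)=0$. We find that $\I''(u,v)D\U\zeta$ lies in the span of the $E_\alpha$.
So $D\U\zeta$ is $\E$-orthogonal to $\hat U+i\hat V$, and $\E(D\U\zeta)=F''(z_R)[\zeta,\zeta]$. Now \eqref{l1} follows from \eqref{C2}
and $L_\pm=L_\pm^0+o(1)$.

Up to errors $O(\eps_\dt)|\zeta|$ in $H^1$, and with $c$ taken at $z_R$,
\[
D\U\zeta=\Big(\sum_j(-a_jw_j'+ib_jw_j),\ \sqrt m\sum_jc_j\big[(f_j+ig_j)\psi_j-a_j\psi_j'\big]\Big).
\]
Likewise $(u,v)=\Psi_{z_R}+O(\eps_\dt)$. We have $\ip{w_j'}{w_j}=0$, and $\ip{w_j'}{w_l}=O(R\dt)$ for $l\ne j$. Hence
the product of the real and imaginary parts of $D\U\zeta$ is $O(R\dt+\eps_\dt)|\zeta|^2$, and the product of its real part with
$(u,0)$ is $O(R\dt+\eps_\dt)|\zeta|$. Both are $o(\sqrt\dt)$ by \eqref{small}, which gives \eqref{l2} and \eqref{l3}.

For \eqref{l4} we use that $\ip{\psi_j}{\psi_l}$ tends to the identity matrix, $\ip{\psi_j'}{\psi_l}\to0$ and $\eps_\dt=o(\sqrt m)$.
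The contribution of $\hat U$ and $\hat V$ is $O(\sqrt{\dt/m})$.
\end{proof}

Let
\[
X_2=\Big\{Z:\ \int Z_2\,v=0\Big\},\qquad X=\{Z:\ \ip{U_1}u=\ip{U_2}v=0\}.
\]
The space $X$ is the tangent space to the two mass constraints. By \eqref{l4}, we can parametrize $X_2$ by the coordinates
with
\begin{equation}\label{constr}
\sum c_j^2f_j=\sum c_j^2g_j=0,
\end{equation}
after adding to $f$ and $g$ constant vectors of size $o(1)$. This does not affect \eqref{l1}--\eqref{l3}.

\begin{lemma}\label{index}
For large $R$, the form $\E$ has index $2N$, and $L_-$ has index $N-1$. The restriction of $\E$ to $X$ has index $2N-2$
and kernel $\K$.
\end{lemma}

\begin{proof}
By Lemmas \ref{hess} and \ref{lin}, the real part of the principal form in \eqref{l1} has index $N+1$ and nullity one.
The imaginary part has index $N-1$ and nullity two. The rest of their spectra is uniformly away from zero. The exact form $\E$
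vanishes on $\K$, which accounts for the three small eigenvalues. So $L_+$ and $L_-$ have indices $N+1$ and $N-1$,
and the kernel of $\E$ is $\K$.

Under \eqref{constr}, $H_+$ is nonnegative and vanishes only for $a$ constant and $f=0$. The same argument shows that on
$\{U_2\perp v\}$ the form of $L_+$ has index $N$ and kernel spanned by $(u',v')$. This vector corresponds to a constant $a$,
and the form is uniformly nondegenerate on the complement $\sum a_j=0$. Since $\ip{u'}u=0$, there is $S$ in this complement
such that
\[
\ip{L_+S}U=\ip u{U_1}\qquad\text{for all real $U$ with }U_2\perp v .
\]
By \eqref{l1}, \eqref{l3} and \eqref{masses}, $\ip{L_+S}S=\ip u{S_1}=-N+o(1)<0$. The $L_+$-orthogonal complement of $S$ in
$\{U_2\perp v\}$ is $\{U_1\perp u,\ U_2\perp v\}$. On it $L_+$ therefore has index $N-1$ and the same kernel.
\end{proof}

The key point is that the $2N-2$ negative directions are all carried by purely imaginary eigenvalues.

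\begin{proposition}\label{modes}
For large $R$ and $l=1,\dots,N-1$ there are $\nu_l=4\sqrt{\dt\la_l}\,(1+o(1))$ and real $U^l,V^l\in H^2$ such that
\begin{equation}\label{eig}
L_+U^l=\nu_lV^l,\qquad L_-V^l=\nu_lU^l,\qquad \ip{U^l}{V^l}=-1 .
\end{equation}
\end{proposition}

\begin{proof}
For $\nu=4\sqrt\dt\,\vartheta$, consider on $X_2$ the form
\[
P_\vartheta(Z)=\E(Z)-2\nu\ip UV .
\]
By \eqref{l1} and \eqref{l2}, for bounded $\vartheta$ it equals
\[
H_++H_-+\ip{L_+^0\hat U}{\hat U}+\ip{L_-^0\hat V}{\hat V}
+2\vartheta\Big\langle\sum a_jw_j',\hat V_1\Big\rangle-2\vartheta\Big\langle\sum b_jw_j,\hat U_1\Big\rangle+o(1),
\]
where the error is affine in $\vartheta$. The block in the variables $(f,g,\hat U,\hat V)$, subject to \eqref{constr}, is
uniformly invertible. We eliminate these variables and call $M_R(\vartheta)$ the Schur complement, a symmetric matrix acting on
$(a,b)\in\R^{2N}$. By \eqref{minf} and \eqref{masses},
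\[
M_R(\vartheta)\longrightarrow
\begin{pmatrix}\widetilde K-\vartheta^2&0\\0&\vartheta^2-K\end{pmatrix}
\]
in $C^1$ on bounded intervals.

Since $h$ is admissible, at $\vartheta=\sqrt{\la_l}$ the limit matrix has a one dimensional kernel. So, near this point, $M_R$ has a
simple eigenvalue which converges in $C^1$ to $\vartheta^2-\la_l$. It vanishes with positive derivative at some
$\vartheta_l\to\sqrt{\la_l}$. Set $\nu_l=4\sqrt\dt\,\vartheta_l$, and let $U+iV$ be the corresponding null vector of $P_{\vartheta_l}$.
The derivative of the eigenvalue is a positive multiple of $\pa_\vartheta P_\vartheta(U+iV)=-8\sqrt\dt\,\ip UV$. Hence $\ip UV<0$.

As we worked on $X_2$, there are multipliers $\kappa,\kappa'$ with
\[
L_+U-\nu_lV=\kappa(0,v),\qquad L_-V-\nu_lU=\kappa'(0,v).
\]
Pairing the second equation with $(0,v)$ gives $\kappa'=0$. Adding $(\kappa/\nu_l)(0,v)$ to $V$ removes $\kappa$, and changes neither
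$L_-V$ nor $\ip UV$. A normalization gives \eqref{eig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, the asymptotic formulas and the parity follow from Propositions \ref{adm} and \ref{LS}. The Morse index is given
by Lemma \ref{index}. The function $u$ changes sign at least $N-1$ times, and the diagonal operator $L_-$ has index $N-1$.
By Sturm's oscillation theorem, $u$ has exactly $N-1$ zeros and $v$ has none. As $c_j>0$, the function $v$ is positive.

Fix a large $R$. The $\nu_l$ are distinct, so \eqref{eig} gives $\ip{U^l}{V^n}=0$ for $l\ne n$. Also $U^l\in X$, because $U^l$ is in the
range of $L_-$. Thus $\E$ is negative definite on the space
\[
\mathcal N=\spann\{U^l,\ iV^l:\ 1\le l\le N-1\}\subset X ,
\]
which has dimension $2N-2$. Put
\[
\alpha_l(Z)=\ip U{V^l},\qquad\alpha_l^*(Z)=\ip V{U^l}.
\]
These functionals vanish on $\K$. The $\E$-orthogonal projection onto $\mathcal N$ is $\Pi Z=-\sum(\alpha_lU^l+i\alpha_l^*V^l)$, and
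\[
\E(Z)+2\sum_l\nu_l\big(\alpha_l^2+\alpha_l^{*2}\big)=\E(Z-\Pi Z)-\E(\Pi Z).
\]
By Lemma \ref{index}, this form is nonnegative on $X$ and vanishes there only on $\K$. It is a compact perturbation of a
coercive form, so it is coercive on $X$ modulo $\K$. Consequently, for $\Lambda$ large enough,
\begin{equation}\label{Q}
\Q(Z):=\E(Z)+2\sum_l\nu_l\big(\alpha_l^2+\alpha_l^{*2}\big)+\Lambda\big(\ip{U_1}u^2+\ip{U_2}v^2\big)\ge C^{-1}\dist_{H^1}(Z,\K)^2
\end{equation}
for all $Z\in H^1$.

The linearized flow preserves $\E$, $\ip{U_1}u$ and $\ip{U_2}v$. Along it $\dot\alpha_l=\nu_l\alpha_l^*$ and $\dot\alpha_l^*=-\nu_l\alpha_l$.
So $\Q$ is conserved, and \eqref{Q} gives the bound on $e^{t\A}$.

The operator $\A$ is a relatively compact perturbation of a skew-adjoint one. By the analytic Fredholm theorem, its spectrum
off the imaginary axis consists of eigenvalues. If $\A Z=\la Z$ with $\operatorname{Re}\la\ne0$, conservation of the Hermitian
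extension of $\Q$ forces $\Q(Z)=0$. Then $Z$ lies in the complexification of $\K$, so $\A Z=0$ and $Z=0$.
\end{proof}

\subsection{Nonlinear stability}

\begin{proof}[Proof of Theorem \ref{nonlin}]
We use the modulation argument of \cite{w}. As long as $\Phi(t)$ is close to the orbit of $(u,v)$, the implicit function
theorem gives $C^1$ functions $\gamma_1,\gamma_2,\xi$ such that
\[
\Phi(t,\cdot+\xi)=\big(e^{i\gamma_1}(u+Z_1),e^{i\gamma_2}(v+Z_2)\big),\qquad Z(t)\perp\K,
\]
with $\|Z(0)\|_{H^1}\le C\eps$. Differentiating the orthogonality conditions, we obtain
\[
|\dot\gamma_1-1|+|\dot\gamma_2-\om|+|\dot\xi|\le C\|Z\|_{H^1}.
\]
Hence $\pa_tZ-\A Z$ is the sum of an element of $\K$ and of a term which is $O(\|Z\|_{H^1}^2)$ in $H^{-1}$. The functionals
$\alpha_l,\alpha_l^*$ are continuous on $H^{-1}$ and vanish on $\K$. Therefore
\begin{equation}\label{drift}
\Big|\frac d{dt}\big(\alpha_l^2+\alpha_l^{*2}\big)\Big|\le C\|Z\|_{H^1}^3 .
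\end{equation}
On the other hand, the quantity
\[
2\big(\I(\Phi)-\I(u,v)\big)+\frac\Lambda4\Big[\big(\|\phi_1\|_2^2-\|u\|_2^2\big)^2+\big(\|\phi_2\|_2^2-\|v\|_2^2\big)^2\Big]
\]
is conserved, and it equals $\Q(Z)-2\sum\nu_l(\alpha_l^2+\alpha_l^{*2})+O(\|Z\|_{H^1}^3)$. Let $d(t)$ be the supremum of $\|Z\|_{H^1}$
between $0$ and $t$. By \eqref{Q} and \eqref{drift},
\begin{equation}\label{boot}
d(t)^2\le C\eps^2+C(1+|t|)\,d(t)^3 .
\end{equation}
A continuity argument gives the first assertion.

Let $N=2$, and call a pair symmetric if its first component is odd and its second is even, antisymmetric in the opposite case.
The operators $L_\pm$ preserve both classes. Moreover $L_-\ge0$ on symmetric pairs, because $u>0$ on $(0,\infty)$ and $v>0$.
Split $(U^1,V^1)$ into its symmetric and antisymmetric parts; each solves the two equations in \eqref{eig}. For the symmetric part,
$\nu_1\ip UV=\ip{L_-V}V\ge0$. So we may take $U^1$ and $V^1$ antisymmetric.

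Symmetric data give symmetric solutions, and then $\xi=0$ and $Z$ is symmetric. Thus $\alpha_1=\alpha_1^*=0$ at all times, and
\eqref{boot} holds without the term $|t|$. This proves the second assertion.
\end{proof}

\subsection{Instability above the threshold}

We will use the following criterion, which is a form of the results of Jones \cite{j} and Grillakis \cite{g}. We include a proof
that needs no assumption on the kernels.

\begin{lemma}\label{crit}
Let $n$ be the number of nonpositive eigenvalues of $L_-$, counted with multiplicity. If the index of $L_+$ exceeds $n$, then $\A$ has
a positive eigenvalue.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the span of the corresponding eigenfunctions, and $P$ the orthogonal projection onto $\mathcal M^\perp$.
For $\la\ge0$ consider, on $H^1(\R,\R^2)\times\mathcal M$, the form
\[
\ip{L_+U}U+\la^2\ip{L_-^{-1}PU}{PU}+2\la\ip UV-\ip{L_-V}V .
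\]
Its essential spectrum lies in $[\min(1,\om),\infty)$. Its $(n+1)$-th min-max level is continuous in $\la$ and negative at $\la=0$.

On the subspace $U=PU$, of codimension $n$, the third term vanishes and the fourth is nonnegative. There
\[
\|U\|_2^4\le C\|U\|_{H^1}^2\ip{L_-^{-1}U}U,\qquad \ip{L_+U}U\ge\|U\|_{H^1}^2-C\|U\|_2^2 ,
\]
so the form is nonnegative for large $\la$. Hence the level vanishes at some $\la>0$, and the form has a null vector $(U,V)$.
Then $W=V+\la L_-^{-1}PU$ satisfies $L_-W=\la U$ and $L_+U=-\la W$. So $U+iW$ is an eigenvector of $\A$ with eigenvalue $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $1/2<s<1$. For a solution with $u$ odd and $v$ even, set
\[
J=u'(0)^2-\om v(0)^2+\tfrac12v(0)^4 .
\]
Multiplying \eqref{ell} by $(u',v')$ and integrating over $(0,\infty)$, we get $J=0$.

\emph{Instability.} Since $v>0$, the number $-\om$ is the bottom of the spectrum of $-\pa_x^2-\bt u^2-v^2$. So $\om\to s^2$ as $\eps\to0$.
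On $(0,\infty)$ we have $u''\le u$, and thus $u\le u'(0)\sinh x$. As $u(R/2)\ge1$, the identity $J=0$ gives
\[
v(0)^2\ge C^{-1}u'(0)^2\ge C^{-1}e^{-R}.
\]
Fix $\kappa\in(1/2,s)$. There is $L$, independent of small $\eps$, such that $v''\ge\kappa^2v$ on $[0,R/2-L]$. There
$v\ge v(0)\cosh\kappa x$, while $v\le v(0)\cosh\sqrt\om x$ everywhere. It follows that
\begin{equation}\label{gain}
\int_{|x|\ge1}v^4\ge C^{-1}v(0)^4e^{2\kappa R}\ge C^{-1}e^{(2\kappa-1)R}\int_{-1}^1v^2 .
\end{equation}
Let $\chi(x)=\max(-1,\min(x,1))$, and consider the four dimensional space of the functions
\[
U=(\rho_1u,\rho_2v),\qquad \rho_1=a_0+a_1\operatorname{sign}x,\qquad \rho_2=b_0+b_1\chi .
\]
They belong to $H^1$ because $u(0)=0$. An integration by parts gives $\ip{L_-U}U=b_1^2\int_{-1}^1v^2$. Since $\bt<1$,
\[
\ip{L_+U}U\le b_1^2\int_{-1}^1v^2-2(1-\bt)\Big[(a_0^2+a_1^2)\int u^4+(b_0^2+b_1^2)\int_{|x|\ge1}v^4\Big].
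\]
By \eqref{gain} this is negative definite for small $\eps$. So $L_+$ has index at least four. By Sturm's theorem $L_-$ has exactly
three nonpositive eigenvalues, and Lemma \ref{crit} applies.

\emph{Existence.} Put $W_R=w(\cdot-R/2)-w(\cdot+R/2)$ and $\psi_R=\psi(\cdot-R/2)+\psi(\cdot+R/2)$. Fix an odd $\varrho\in C_c^\infty(\R)$
close to $w'$ in $H^1$, and let $\varrho_R$ be the odd function equal to $\varrho(\cdot-R/2)$ on $(0,\infty)$. For small $t\ge0$ we look for
$u$ odd, $\varphi$ even and real numbers $\om,\la$ such that
\[
\begin{cases}
-u''+u-u^3-\bt t\varphi^2u=\la\varrho_R, &\ip{u-W_R}{\varrho_R}=0,\\
-\varphi''+\om\varphi-\bt u^2\varphi-t\varphi^3=0, &\ip{\varphi-\psi_R}{\psi_R}=0 .
\end{cases}
\]
As $(R,t)\to(\infty,0)$, the point $(W_R,\psi_R,s^2,0)$ solves this system up to $o(1)$. The linearization there is block
triangular up to $o(1)$, and its diagonal blocks are uniformly invertible by Lemma \ref{lin} and the choice of $\varrho$. So for $R\ge R_0$
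and $0\le t\le t_0$ there is a solution, continuous in $t$, whose distance from that point tends to zero as $(R,t)\to(\infty,0)$.
By Lemma \ref{lin}, the operator $-\pa_x^2+\om-\bt u^2-t\varphi^2$ is positive on a hyperplane of the even functions. So $\varphi$ is its
ground state, and $\varphi>0$.

Set $v=\sqrt t\,\varphi$. The computation that gave $J=0$ now gives $J=2\la\int_0^\infty\varrho_Ru'$, and the integral is not zero.
It is therefore enough to find $t>0$ with $J=0$.

At $t=0$ we have $J=u'(0)^2>0$; otherwise $u$ would vanish identically up to the support of $\varrho_R$, contradicting its
closeness to $W_R$ (we may take this support so that $w$ does not vanish before it, as $w>0$, and let $R$ be large). Now fix
$\kappa\in(s,1)$ and a small $t=t_1>0$, so that $\sqrt\om$ stays below a constant smaller than $\kappa$ for large $R$. There is $L$ such that,
on $[0,R/2-L]$, we have $\varrho_R=0$ and $1-u^2-\bt v^2\ge\kappa^2$. Hence $|u'(0)|\le Ce^{-\kappa R/2}$. On the other hand
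$\varphi(R/2)\le\varphi(0)\cosh(\sqrt\om R/2)$, so $v(0)\ge C^{-1}\sqrt{t_1}\,e^{-\sqrt\om R/2}$. As $v(0)$ is small, $J<0$ at $t=t_1$ for
large $R$.

Thus $\la=0$ for some $t\in(0,t_1)$, and $(u,v)$ solves \eqref{ell}. By Lemma \ref{lin} again, $u$ is the lowest odd eigenfunction of
$-\pa_x^2+1-u^2-\bt v^2$, so it is positive on $(0,\infty)$. Since $t_1$ is arbitrarily small and $R$ arbitrarily large, the proof is complete.
\end{proof}

\section{Conclusions}\label{concl}

The cubic system \eqref{schr} has linearly stable multi-hump vector solitons for every $0<\bt<3/8$, and solitons of this kind with any
number of humps when $\bt$ is close enough to $3/8$ from below. So neither the presence of nodes nor a large Morse index is enough to
produce linear instability. For widely separated symmetric two-hump solitons with a small second component, stability changes exactly at
$\bt=3/8$: the instability predicted in \cite{y05} holds for $3/8<\bt<1$ and fails below $3/8$.

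Several questions are left open. We do not know whether the conjecture of \cite{y97} becomes true for $\bt\ge3/8$, $\bt\ne1$, since
Theorem \ref{sharp} covers only one family. For $N\ge4$, our proof gives stable solitons for any $\bt<3/8$ at which an admissible $h$ exists,
but we have verified this only near the two ends of the interval. Finally, without symmetry we have not proved orbital stability for all
times, and we do not expect it. The phase oscillations of Proposition \ref{modes} have negative energy, and they may grow very slowly through
their nonlinear coupling with radiation, by the mechanism studied in \cite{cu}.

\begin{thebibliography}{99}

\bibitem{caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{cu} S. Cuccagna, On instability of excited states of the nonlinear Schr\"odinger equation, \emph{Phys. D} 238 (2009), 38--54.

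\bibitem{gkue} V. S. Gerdjikov, D. J. Kaup, I. M. Uzunov, E. G. Evstatiev, Asymptotic behavior of $N$-soliton trains of the nonlinear Schr\"odinger equation, \emph{Phys. Rev. Lett.} 77 (1996), 3943--3946.

\bibitem{gj} T. Gou, L. Jeanjean, Existence and orbital stability of standing waves for nonlinear Schr\"odinger systems, \emph{Nonlinear Anal.} 144 (2016), 10--22.

\bibitem{g} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 747--774.

\bibitem{gss} M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry II, \emph{J. Funct. Anal.} 94 (1990), 308--348.

\bibitem{j} C. K. R. T. Jones, Instability of standing waves for non-linear Schr\"odinger-type equations, \emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988), 119--138.

\bibitem{kks} T. Kapitula, P. G. Kevrekidis, B. Sandstede, Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems, \emph{Phys. D} 195 (2004), 263--282.

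\bibitem{km} R. Koll\'ar, P. D. Miller, Graphical Krein signature theory and Evans--Krein functions, \emph{SIAM Rev.} 56 (2014), 73--123.

\bibitem{ls} L. Ling, H. Su, Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations, arXiv:2510.12129.

\bibitem{mmp} L. Maia, E. Montefusco, B. Pellacci, Orbital stability property for coupled nonlinear Schr\"odinger equations, arXiv:0809.3320.

\bibitem{msc} M. Mitchell, M. Segev, D. N. Christodoulides, Observation of multihump multimode solitons, \emph{Phys. Rev. Lett.} 80 (1998), 4657--4660.

\bibitem{oh} Y.-G. Oh, On positive multi-lump bound states of nonlinear Schr\"odinger equations under multiple well potential, \emph{Comm. Math. Phys.} 131 (1990), 223--253.

\bibitem{oksf} E. A. Ostrovskaya, Yu. S. Kivshar, D. V. Skryabin, W. J. Firth, Stability of multihump optical solitons, \emph{Phys. Rev. Lett.} 83 (1999), 296--299.

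\bibitem{py} D. E. Pelinovsky, J. Yang, Instabilities of multihump vector solitons in coupled nonlinear Schr\"odinger equations, \emph{Stud. Appl. Math.} 115 (2005), 109--137.

\bibitem{w} M. I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, \emph{Comm. Pure Appl. Math.} 39 (1986), 51--67.

\bibitem{y97} J. Yang, Classification of the solitary waves in coupled nonlinear Schr\"odinger equations, \emph{Phys. D} 108 (1997), 92--112.

\bibitem{y05} J. Yang, A tail-matching method for the linear stability of multi-vector-soliton bound states, arXiv:nlin/0506036.

\bibitem{ysj} A. C. Yew, B. Sandstede, C. K. R. T. Jones, Instability of multiple pulses in coupled nonlinear Schr\"odinger equations, \emph{Phys. Rev. E} 61 (2000), 5886--5892.

\end{thebibliography}

\end{document}
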